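\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\tr}{{\rm tr}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\g}{SL_2(\bC)}
\newcommand{\U}{U_h(sl_2)}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Leading Terms in Lattice Gauge Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bullock, Frohman and
Kania-Bartoszy\'nska that the observables of lattice gauge field theory
based on quantum $SL_2$ form the Kauffman bracket skein algebra of the
surface carried by the lattice. Wilson links are defined by a single
contraction of tensors. That they span the observables, and satisfy only
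the skein relations, is seen by evaluating their leading terms on matrices
of rank one.
\end{abstract}

\maketitle

\part*{Introduction}

A connection on a graph assigns a group element to each edge, and an
observable is a function of connections that is unchanged by gauge
transformations at the vertices. Ordering the edges at each vertex thickens
the graph to a surface $F$. Following Fock and Rosly \cite{FR}, Alekseev,
Grosse and Schomerus \cite{AGS} and Buffenoir and Roche \cite{BR} used this
ordering to replace the group by a quantum group. Bullock, Frohman and
Kania-Bartoszy\'nska \cite[Theorem 10]{BFK} then proved that for $\U$ the
resulting algebra of observables is canonically isomorphic to the Kauffman
bracket skein algebra of $F$. We reprove that theorem here, for every
lattice and with the same isomorphism.

The original proof constructs Wilson links through a calculus of
multitangles, reduces modulo $h$, and quotes the identification of the
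classical skein algebra with the ring of $\g$-characters \cite{Bu,PS}.
The same authors later treated a complex parameter that is not a root of
unity \cite{BFK2}, and theirs is the closest predecessor of this paper.
They take the algebra map and the independence of the lattice from
\cite{BFK}, pass to a trivalent spine, and match a basis of skeins built
from Jones--Wenzl idempotents with a Peter--Weyl basis of observables.
Other approaches go through stated skein algebras \cite{Fa,Ko},
factorization homology \cite{Co}, or skein algebras of semisimple ribbon
categories \cite{BFR}. These also cover ground rings and quantum groups
that we do not consider.

Our argument rests on one observation. Classically, a Wilson link is a
polynomial in the matrices on the edges. Substituting a matrix of rank one
cuts an edge in two, and the Wilson link falls apart into a product of
$2\times2$ determinants, one for each arc in each vertex. An induction on
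the number of vectors and the degree shows that such products form a basis
of the invariants. Injectivity and surjectivity follow together. We never
change the lattice or decompose a representation. We use no idempotents,
no basis theorem for skein modules, and no theorem on trace identities.

Several of the ingredients have a history. Wilson links are described by
contractions in \cite{BFK,BFK2,Fa}. We manage their signs by treating the
fundamental representation as odd, as Charles and March\'e
\cite[\S4.1]{CM} do for classical holonomy. Fock and Goncharov
\cite[\S12]{FG} compare trace functions with the Peter--Weyl basis by a
triangularity argument, and Whang \cite{Wh} filters characters by word
length. The degeneration of $\g$ to singular matrices is used by Manon
\cite{Ma} to study character varieties of free groups. The basis of
noncrossing determinants is due to Rumer, Teller and Weyl \cite{RTW}, and
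our proof of it is a form of the classical Clebsch--Gordan argument. What
we contribute is the combination of these ideas into a direct proof of the
quantum theorem.

Part 1 sets up the theory and constructs the algebra map from skeins to
observables. Part 2 proves that it is bijective. From \cite{BFK} we take
only definitions. Otherwise we assume Reidemeister's theorem, Kauffman's
bracket for tangles, and the textbook facts about $\U$ listed in
Subsection \ref{qg}.

\part{Wilson Links}

Everything in this part is defined over $\Lambda=\bC[[h]]$, and
$t=e^{h/4}$. Tensor products are $h$-adically completed, and linear maps
are continuous.

\section{Objects}

\subsection{}\label{qg}

Let $H=\U$, with coproduct $\Delta$, counit $\epsilon$, antipode $S$ and
universal $R$-matrix $R$ as in \cite[Chapter XVII]{Ka}. Thus
\begin{equation}\label{qt}
\begin{gathered}
(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},\\
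(\epsilon\otimes1)R=(1\otimes\epsilon)R=1.
\end{gathered}
\end{equation}
Sums in Sweedler notation are suppressed. The fundamental module $V$ has
a basis $v_+,v_-$. The generators $X,Y$ act by $Xv_-=v_+$, $Yv_+=v_-$ and
$Xv_+=Yv_-=0$. They satisfy $\Delta X=X\otimes K+K^{-1}\otimes X$ and
$\Delta Y=Y\otimes K+K^{-1}\otimes Y$, where $K$ is grouplike and
$Kv_\pm=t^{\pm1}v_\pm$. Put $k=K^2$. The $R$-matrix multiplies
$v_\pm\otimes v_\pm$ by $t$ and $v_+\otimes v_-$ by $t^{-1}$, and
\[R(v_-\otimes v_+)=t^{-1}v_-\otimes v_++(t-t^{-3})\,v_+\otimes v_-.\]
Define
\[C=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},\qquad
\cup=\sum C_{ij}\,v_i\otimes v_j,\qquad
\cap(v_i\otimes v_j)=(C^{-1})_{ij}.\]
The formulas above show that $\cup:\Lambda\to V\otimes V$ and
$\cap:V\otimes V\to\Lambda$ are $H$-linear, and that
\begin{equation}\label{kauff}
\cap\circ\cup=-t^2-t^{-2},\qquad
\text{flip}\circ R=t+t^{-1}\,(\cup\circ\cap).
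\end{equation}

Let $B={}_qSL_2$ be the closed span in $H^*$ of the matrix coefficients of
the modules $V^{\otimes n}$. It is a deformation of the coordinate ring of
$\g$ \cite[\S7.1]{CP}. That is, $B$ is topologically free, and reduction
modulo $h$ identifies $B/hB$ with $\bC[SL_2]\subset U(sl_2)^*$, taking
coefficients of $V^{\otimes n}$ to those of $(\bC^2)^{\otimes n}$.

\subsection{}

A {\bf lattice} $\Gamma$ has a finite set $E$ of half-edges, paired by a
free involution $e\mapsto-e$ and partitioned into linearly ordered sets
called vertices. A subset $O\subset E$ contains one member of each pair.
The edge $e\in O$ runs from the vertex containing $e$ to the vertex
containing $-e$.

The {\bf envelope} $F$ of $\Gamma$ is the oriented surface made from a
disk for each vertex and a band for each edge. We draw each disk as an
upper half plane, with the ends of the bands attached along the real axis
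from left to right in the given order. Because $F$ is oriented, parallel
strands in a band meet its two ends in opposite left-to-right orders.

\subsection{}

The {\bf connections} are $\bA=\bigotimes_{e\in O}H$. The {\bf gauge
fields} are $C[\bA]=\bigotimes_{e\in O}B$, viewed as functionals on $\bA$.
Each half-edge $a$ gives an action $y\mapsto y_a$ of $H$ on $\bA$. For
$e\in O$, the operator $y_e$ replaces the factor $x_e$ by $yx_e$, and
$y_{-e}$ replaces it by $x_eS(y)$. The {\bf gauge transformation} by $y$
at a vertex $\{a_1<\dots<a_m\}$ is $y^{(1)}_{a_1}\cdots y^{(m)}_{a_m}$.
A gauge field is an {\bf observable} if each such transformation
multiplies it by $\epsilon(y)$. The observables form a closed submodule
$\fO\subset C[\bA]$.

To multiply them, double every edge. Replace $e\in O$ by $e'<e''$ and
replace $-e$ by $-e''<-e'$. Applying $\Delta$ in each factor of $x\in\bA$
gives a connection $\Delta x\in\bA\otimes\bA$ on the doubled lattice. At a
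vertex $v$, let $\beta_v$ be the braid, read upwards, that shuffles the
primed half-edges to the left of the double primed ones. It has a crossing
whenever a double primed $a$ starts to the left of a primed $b$, and there
$a$ passes over $b$. Let $R_v$ be the composite, from bottom to top, of
the corresponding operators $R_{ab}$, in which the first factor of $R$
acts at $a$ and the second at $b$. The comultiplication of connections
\cite[\S3]{BFK} and its dual product are
\[\nabla x=\Big(\prod_vR_v\Big)\Delta x,\qquad
f\star g=(f\otimes g)\circ\nabla.\]
We do not assume that $\star$ is associative or preserves $\fO$. Both
facts will come out of the proof.

\subsection{}

Let $\chi$ be the crossing whose overstrand runs from lower left to upper
right. Let $\chi_{\parallel}$ be its smoothing into two vertical strands,
and $\chi_{\asymp}$ its other smoothing. Form the power series in $h$
whose coefficients are complex linear combinations of isotopy classes of
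framed links in $F\times I$. The {\bf Kauffman bracket skein algebra}
$K(F)$ is the quotient by the closed submodule generated by the local
relations
\[\chi+t\,\chi_{\parallel}+t^{-1}\chi_{\asymp},\qquad
\bigcirc+t^2+t^{-2}.\]
The product $LL'$ is obtained by laying $L'$ over $L$.

\section{From Diagrams to Observables}

\subsection{}

The matrices of $\cup$ and $\cap$ are mutually inverse, and a circle has
value $-t^2-t^{-2}$. So Kauffman's bracket \cite{Kau} assigns an
$H$-linear map $\br{A}:V^{\otimes m}\to V^{\otimes n}$ to each unoriented
tangle diagram $A$ with $m$ ends below and $n$ above. It sends cups and
caps to $\cup$ and $\cap$, respects stacking and juxtaposition, satisfies
the two skein relations, and depends only on the framed tangle. By
\eqref{kauff}, $\br\chi=-\text{flip}\circ R$.

We absorb this minus sign by regarding $V$ as {\bf odd}. For a finite set
$Z$, let $V^Z$ be the tensor product of copies of $V$ indexed by $Z$. The
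products formed from two orderings of $Z$ are identified by the
permutation of factors {\em multiplied by its sign}. All of our maps
change the number of factors by an even number. They can therefore be
applied to disjoint groups of factors without ordering the groups, and no
further signs arise.

With this convention $\br\chi$ is just $R$, followed by a change of
ordering. By \eqref{qt} the same holds when $m$ parallel strands cross
over $n$ parallel strands in the manner of $\chi$, with $R$ acting on
$V^{\otimes m}\otimes V^{\otimes n}$.

\subsection{}

All link diagrams $D$ on $F$ will be blackboard framed and will meet the
bands in strands parallel to the cores. Let $Z_a$ be the set of points of
$D$ on the band end $a$, ordered from left to right, and let $n_a=n_{-a}$
be their number. The part of $D$ in the disk $v$ is a tangle $D_v$, and
$\br{D_v}$ is a functional on $\bigotimes_{a\in v}V^{Z_a}$.

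Let $\cup_n$ be the bracket of $n$ nested cups. For $x\in H$ put
\[T_n(x)=(x\otimes1)\cup_n\ \in\ V^{\otimes n}\otimes V^{\otimes n}.\]
For a connection $x=\otimes x_e$, place $T_{n_e}(x_e)$ in
$V^{Z_e}\otimes V^{Z_{-e}}$ for each $e\in O$, and call the tensor product
$T_D(x)$. The {\bf signed Wilson link} of $D$ is
\[w_D(x)=\Big(\bigotimes_v\br{D_v}\Big)\big(T_D(x)\big).\]
It is a combination of products of matrix coefficients, so it is a gauge
field.

Since $\cup_n$ is invariant, $(1\otimes y)\cup_n=(S(y)\otimes1)\cup_n$.
Hence for every half-edge $a$,
\begin{equation}\label{equi}
T_D(y_ax)=\text{($y$ acting on $V^{Z_a}$)}\;T_D(x).
\end{equation}

\begin{proposition}\label{map}
The assignment $D\mapsto w_D$ induces a linear map $\zeta:K(F)\to\fO$.
\end{proposition}

\begin{proof}
By \eqref{equi}, a gauge transformation by $y$ at $v$ acts on $T_D(x)$
through the module $\bigotimes_{a\in v}V^{Z_a}$. Since $\br{D_v}$ is
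$H$-linear, $w_D$ is an observable.

Think of the bands as thin neighborhoods of their cocores. By
Reidemeister's theorem and general position, diagrams of isotopic framed
links differ by isotopies and framed Reidemeister moves inside the disks,
and by pushing a cap or a crossing through a band. Moves inside the disks
preserve each $\br{D_v}$. A tangle $A$ from $m$ to $n$ points, pushed
through the band $e$ from its initial end, emerges as the tangle
$A^\dagger$ obtained by a half turn in the plane. Sliding $A$ around
nested cups gives
$(\br A\otimes1)\cup_m=(1\otimes\br{A^\dagger})\cup_n$. As $\br A$
commutes with $x_e$,
\[(\br A\otimes1)\,T_m(x_e)=(1\otimes\br{A^\dagger})\,T_n(x_e),\]
so $w_D$ is unchanged. Finally, a skein relation can be moved into a disk,
where the bracket satisfies it.
\end{proof}

\begin{proposition}\label{product}
$\zeta(LL')=\zeta(L)\star\zeta(L')$, and $\zeta$ takes the empty link to
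$\otimes_e\epsilon$.
\end{proposition}

\begin{proof}
The second statement is the definition. For the first, choose diagrams
$D$ and $D'$ of $L$ and $L'$, and build a diagram $N$ as follows. In the
band $e$, run the strands of $D$ along $e'$ and those of $D'$ along $e''$.
In the disk $v$, continue these bundles of strands along the braid
$\beta_v$, and above it place $D_v$ on the left and $D'_v$ on the right.
Then $N$ is a copy of $D'$ lying over a copy of $D$, so it represents
$LL'$.

The tensor $\cup_{m+n}$ is $\cup_n$ nested inside $\cup_m$, and $H$ acts
on $V^{\otimes m}\otimes V^{\otimes n}$ through $\Delta$. Therefore
$T_N(x)=(T_D\otimes T_{D'})(\Delta x)$. Up to a change of ordering, each
crossing of bundles in $\beta_v$ acts on this tensor by $R$. By
\eqref{equi}, that is the same as applying $R_{ab}$ to the connection. So
the braids turn $T_N(x)$ into $(T_D\otimes T_{D'})(\nabla x)$. Applying
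the functionals $\br{D_v}$ and $\br{D'_v}$ gives
$w_N(x)=(w_D\otimes w_{D'})(\nabla x)$.
\end{proof}

\subsection{}

A diagram is {\bf reduced} if it has no crossings, no component inside a
disk, and no arc in a disk with both ends in the same $Z_a$. We identify
reduced diagrams that have the same numbers $n_a$ and match the same
points in each disk. Let $\cR$ be the set of them.

\begin{lemma}\label{span}
The natural map $(\bC\cR)[[h]]\to K(F)$ is onto.
\end{lemma}

\begin{proof}
Given a diagram, resolve its crossings and remove the circles inside
disks. If some arc has both ends in $Z_a$, push an innermost such arc
through the band. This lowers $n_a$ by two. Repeating the process writes
the diagram as a finite $\Lambda$-linear combination of reduced ones. Do
this to each coefficient of a power series.
\end{proof}

The next formula is not needed for bijectivity. Its purpose is to
recognize $\zeta$ as the canonical map. Orient a reduced diagram $D$ in
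any way. Label the strands of the band $e$, in the order of $Z_e$, by the
Sweedler factors $x_e^{(1)},\dots,x_e^{(n_e)}$. An empty band contributes
the scalar $\epsilon(x_e)$, which we suppress. Travel once around a
component $c$. Record $\xi$ for a strand labeled $\xi$ and traversed in
the direction of its edge, and $S(\xi k)$ for one traversed the other way.
Record $k$ for each arc in a disk that is traversed from right to left.
The product of the record is the {\bf holonomy} $hol_c(x)\in H$.

\begin{proposition}\label{holonomy}
If $D$ is reduced, then $w_D(x)=\prod_c\big(-\tr_V\,hol_c(x)\big)$.
\end{proposition}

\begin{proof}
As matrices on $V$ we have $C^{-1}=-C$, $CC^T=k$ and $C^TC=k^{-1}$.
Invariance of $\cup$ says that $C\xi^T=S(\xi)C$. Let $c$ enter and leave
bands at the successive points $p_1,q_1,\dots,p_r,q_r$. In the ordering
$(p_i,q_i)$, the tensor on a strand has matrix
\[\xi C\qquad\text{or}\qquad-(\xi C)^T=S(\xi k)C,\]
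according as $c$ runs with or against the edge. In the ordering
$(q_i,p_{i+1})$, the functional on an arc has matrix
\[C^{-1}\qquad\text{or}\qquad-(C^{-1})^T=C^{-1}k,\]
according as $c$ runs to the right or to the left. The orderings
$(p_1,q_1,\dots,p_r,q_r)$ and $(q_1,p_2,\dots,q_r,p_1)$ differ by a cycle
of even length. The contraction along $c$ is therefore minus the trace of
the product of these matrices, in which each $C$ cancels the following
$C^{-1}$.
\end{proof}

{\bf Remark:} This rule for holonomy is the one by which Wilson links
$W_L$ without crossings are evaluated in \cite[\S\S6--7]{BFK}. By Lemma
\ref{span}, $\zeta$ is the map $L\mapsto(-1)^{|L|}W_L$ of that paper,
where $|L|$ is the number of components.

\part{A Basis of Observables}

We now show that the signed Wilson links of reduced diagrams form a
topological basis of $\fO$. The work is done at $h=0$, with commutative
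polynomials.

\section{Classical Observables}

\subsection{}

Arrange points on a line in $m\geq1$ consecutive blocks of sizes
$n_1,\dots,n_m$. A {\bf matching} of type $(n_1,\dots,n_m)$ joins them in
pairs by disjoint arcs in the upper half plane, with no arc returning to
the block it came from. For a matching $M$ and vectors
$u_1,\dots,u_m\in\bC^2$, let $[M]$ be the product of the determinants
$\det(u_i,u_j)$, one for each arc from a block $i$ to a block $j>i$. It
lies in the space $I(n_1,\dots,n_m)$ of $\g$-invariant polynomials that
are homogeneous of degree $n_i$ in $u_i$ for each $i$.

\begin{lemma}[Rumer, Teller, Weyl]\label{rumer}
The polynomials $[M]$ form a basis of $I(n_1,\dots,n_m)$.
\end{lemma}

\begin{proof}
Induct on $m+\sum n_i$. If $m=1$, the only invariants are constants and
the only matching is empty. For $m>1$, setting $u_2=u_1$ defines
\[\rho:I(n_1,n_2,n_3,\dots)\to I(n_1+n_2,n_3,\dots).\]
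By homogeneity, a polynomial in the kernel vanishes whenever $u_1$ and
$u_2$ are parallel. It is then divisible by the irreducible polynomial
$\det(u_1,u_2)$, and the quotient is invariant. Thus
\[\ker\rho=\det(u_1,u_2)\cdot I(n_1-1,n_2-1,n_3,\dots),\]
which is zero if $n_1n_2=0$.

A matching with an arc between the first two blocks contains the arc from
the last point of the first block to the first point of the second.
Deleting this arc is a bijection onto the matchings of type
$(n_1-1,n_2-1,n_3,\dots)$. By induction, these $[M]$ form a basis of
$\ker\rho$. The remaining matchings are exactly those of type
$(n_1+n_2,n_3,\dots)$. By induction, $\rho$ takes their polynomials to a
basis of its target.
\end{proof}

\subsection{}

Put $h=0$, so that $t=1$. By Subsection \ref{qg}, $C[\bA]/hC[\bA]$ is the
ring $P$ of polynomial functions of matrices $x_e\in\g$, $e\in O$. Write
$\bar f\in P$ for the reduction of a gauge field $f$. Let $G$ be the
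product of one copy of $\g$ for each vertex. It acts by
$x_e\mapsto g_vx_eg_{v'}^{-1}$, where $e$ runs from $v$ to $v'$. Modulo
$h$, gauge transformations by elements of $sl_2$ are the derivative of
this action. Since $G$ is connected, the reduction of an observable lies
in the invariant subring $P^G$.

We use the coordinates $z_e=x_eC\in\g$. Since $gCg^T=C$ for $g\in\g$, the
action becomes $z_e\mapsto g_vz_eg_{v'}^T$. Let $P_d\subset P$ consist of
the functions given by polynomials of degree at most $d$ in the entries of
the $z_e$, with $P_{-1}=0$.

Introduce a vector $u_a\in\bC^2$ for each half-edge $a$, acted on by $g_v$
when $a\in v$. Let $Q_d$ be the span of the monomials in their coordinates
that have equal degrees $n_e$ in $u_e$ and $u_{-e}$, with
$\sum_{e\in O}n_e=d$. For a polynomial $p$ of degree at most $d$, define
the {\bf leading term} $\sigma_d(p)\in Q_d$ by substituting
\[z_e=u_e\,u_{-e}^T\]
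in the homogeneous part of $p$ of degree $d$.

\begin{lemma}\label{symbol}
The leading term is a well defined $G$-equivariant linear map
$\sigma_d:P_d\to Q_d$, and its kernel is $P_{d-1}$.
\end{lemma}

\begin{proof}
Write $z_e=\left(\begin{smallmatrix}\alpha_e&\beta_e\\
\gamma_e&\delta_e\end{smallmatrix}\right)$. The monomials divisible by no
$\alpha_e\delta_e$ form a basis of $P$. One expands $p$ in this basis by
repeatedly replacing $\alpha_e\delta_e$ with $\beta_e\gamma_e+1$. This
does not raise the degree. It does not change $\sigma_d(p)$ either,
because $\alpha_e\delta_e=\beta_e\gamma_e$ on matrices of rank one. So
$\sigma_d$ is well defined.

The substitution takes $\alpha_e^i\beta_e^j\gamma_e^l\delta_e^m$ to the
monomial with exponents $(i+j,\,l+m)$ in $u_e$ and $(i+l,\,j+m)$ in
$u_{-e}$. These determine $(i,j,l,m)$ when $im=0$. Distinct basis
monomials thus have distinct images, and $\sigma_d(p)=0$ exactly when the
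expansion of $p$ has no term of degree $d$. Equivariance holds because $G$
acts linearly on the $z_e$ and commutes with the substitution.
\end{proof}

\begin{theorem}\label{classical}
The functions $\bar w_D$, $D\in\cR$, form a basis of $P^G$.
\end{theorem}

\begin{proof}
Call $d=\sum_{e\in O}n_e$ the degree of $D$. Modulo $h$, the tensor
$T_n(x_e)$ consists of $n$ nested copies of $z_e\in\bC^2\otimes\bC^2$.
Hence $\bar w_D$ is given by a homogeneous polynomial of degree $d$. The
substitution turns $T_n(x_e)$ into
$u_e^{\otimes n}\otimes u_{-e}^{\otimes n}$, and
$\cap(u\otimes u')=-\det(u,u')$. Therefore
\[\sigma_d(\bar w_D)=\pm\prod_v\,[D_v].\]
A reduced diagram is precisely a choice of numbers $n_e=n_{-e}$ together
with a matching of type $(n_a)_{a\in v}$ at each vertex $v$. Likewise,
\[Q_d^G=\bigoplus_{\sum n_e=d}\ \bigotimes_v\,I\big((n_a)_{a\in v}\big).\]
By Lemma \ref{rumer}, the leading terms of the $\bar w_D$ of degree $d$
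form a basis of $Q_d^G$.

Now apply Lemma \ref{symbol}. An invariant in $P_d$ has an invariant
leading term, so subtracting a combination of the $\bar w_D$ of degree $d$
leaves an invariant in $P_{d-1}$. By induction the $\bar w_D$ span. If
there were a nontrivial linear relation among them, with largest degree
$d$, then $\sigma_d$ would take it to a nontrivial relation in that basis
of $Q_d^G$.
\end{proof}

\section{Skeins and Observables}

It remains to lift Theorem \ref{classical} one power of $h$ at a time.

\begin{theorem}\label{main}
Let $F$ be a compact, connected, oriented surface with boundary, and let
$\Gamma$ be any lattice with envelope $F$. Then the Wilson map $\zeta$ is
an isomorphism of $\bC[[h]]$-algebras from $K(F)$ onto the observables
$(\fO,\star)$ of the theory on $\Gamma$ based on $(\U,{}_qSL_2)$.
\end{theorem}

\begin{proof}
We show that the composite
\[(\bC\cR)[[h]]\longrightarrow K(F)\stackrel{\zeta}{\longrightarrow}\fO\]
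is bijective. Recall that $C[\bA]$ is complete and has no $h$-torsion.

Suppose that a nonzero series is sent to zero. Divide by the largest
possible power of $h$ and reduce modulo $h$. The result is a nontrivial
relation among the $\bar w_D$, contrary to Theorem \ref{classical}.

Next let $f\in\fO$. Since $\bar f\in P^G$, Theorem \ref{classical}
provides $s_0\in\bC\cR$ and a gauge field $f_1$ with
$f=\zeta(s_0)+hf_1$. As $hf_1$ is an observable and there is no torsion,
$f_1$ is an observable. Repeating the step gives
$f=\zeta(\sum_ih^is_i)$.

The first arrow is onto by Lemma \ref{span}, so both arrows are
bijections. By Proposition \ref{product}, $\zeta$ carries the product of
$K(F)$ to $\star$. In particular, $\fO$ is an associative algebra under
$\star$.
\end{proof}

The proof also recovers, for surfaces with boundary, the facts on which
the earlier arguments relied: the freeness of the skein module \cite{Pr},
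its classical limit \cite{Bu,PS}, and the independence of the lattice
\cite{BFK}.

\begin{corollary}
The reduced diagrams form a topological basis of $K(F)$. Both
$K(F)/hK(F)$ and $\fO/h\fO$ are identified with the classical observables
$P^G$. Lattices with the same envelope have canonically isomorphic
algebras of observables.
\end{corollary}

\end{document}
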